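\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript,fullpage}
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[lm]{Example}

\newcommand{\q}{\mathfrak q}
\newcommand{\wq}{\widehat{\mathfrak q}}
\newcommand{\mK}{\Bbbk}
\newcommand{\mW}{\mathbb W}
\newcommand{\mA}{\mathbb A}
\newcommand{\mP}{\mathbb P}
\newcommand{\gS}{\mathcal S}
\newcommand{\gZ}{\EuScript Z}
\newcommand{\gzu}{\EuScript Z\!\upsilon}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\dd}{\textsl{d}}
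\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\reg}{{\sf reg}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Gaudin algebras of arbitrary Lie algebras]{Gaudin algebras of arbitrary Lie algebras: integrability, freeness, and maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a Lie algebra $\q$ and monic polynomials $p\ne\tilde p$ of degree $n$ with $\deg(p-\tilde p)\le1$, Yakimova attached a Poisson-commutative algebra $\gZ(p,\tilde p)$, which generalises the classical Gaudin algebra. She found sufficient conditions for it to be complete, free, and maximal. We replace her conditions on the singular set of $\q^*$ by exact criteria. If $\trdeg\gS(\q)^\q=\ind\q$, then
$\trdeg\gZ=\frac{n-1}2\dim\q+\frac{n+1}2\ind\q-(n-1)\delta$, where $\delta$ is the degree of the fundamental semi-invariant, and we determine when $\gZ$ is a polynomial ring. Maximality is governed by a single Mishchenko--Fomenko subalgebra of $\gS(\q)$ and does not require the {\sl codim}--$3$ property. The Gaudin model of every quadratic algebraic Lie algebra is shown to be integrable in the non-commutative sense. Finally, we characterise the Lie algebras that satisfy Yakimova's conjecture identifying $\gZ(p,p+t)$ with the image of $\gS(t\q[t])^{\q[t^{-1}]}$. The conjecture fails already in dimension three.
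\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\mK$ is an algebraically closed field of characteristic zero and $\q$ is a finite-dimensional non-Abelian Lie algebra over $\mK$. Large Poisson-commutative subalgebras of symmetric algebras are the algebraic form of integrable systems. For semisimple $\q$, a basic example is the classical Gaudin algebra in $\gS(\q^{\oplus n})$, which is quantised in \cite{FFR}. Yakimova \cite{Y} obtained it from a pencil of Lie brackets that exists for every $\q$.

Her construction is as follows. Let $p\in\mK[t]$ be monic of degree $n\ge2$, let $l\ne0$ be a polynomial of degree at most $1$, and set $p_c=p+cl$ for $c\in\mK$. All the Lie algebras $\q[t]/(p_c)$ have the underlying space $\mW=\q\oplus\q t\oplus\ldots\oplus\q t^{n-1}$, and their brackets are compatible. Their Poisson centres $\cz_{p_c}$ generate a subalgebra
\[
\gZ=\gZ(p,p+l)\subset\gS(\mW)^{\q},
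\]
which is Poisson-commutative for each bracket $\{\,\,,\,\}_{p_c}$. The transcendence degree of a Poisson-commutative subalgebra of $(\gS(\mW),\{\,\,,\,\}_p)^\q$ is at most
\begin{equation}\label{bound}
\bb(\q,n)=(n-1)\bb(\q)+\ind\q,\qquad\text{where }\ \bb(\q)=\tfrac12(\dim\q+\ind\q),
\end{equation}
see \cite[Prop.~1.1]{MY} and \cite[Sect.~3.1]{Y}. One says that $\q$ has the {\sl codim}--$k$ property if the non-regular elements of $\q^*$ form a set of codimension at least $k$. An open subset is {\it big} if its complement has codimension at least $2$. The following condition comes from \cite{PY20}.
\begin{itemize}
\item[$(\ast)$] $\gS(\q)^\q$ is freely generated by homogeneous $F_1,\dots,F_m$, where $m=\ind\q$, and the set $\Omega\subset\q^*$ on which $\dd F_1\wedge\ldots\wedge\dd F_m\ne0$ is big.
\end{itemize}

The main results of \cite{Y} are these. If $\trdeg\gS(\q)^\q=\ind\q$ and $\q$ has the {\sl codim}--$2$ property, then $\trdeg\gZ=\bb(\q,n)$; for quadratic $\q$, this makes the Gaudin model integrable (Theorems~3.7 and 4.16). Under $(\ast)$, the algebra $\gZ$ is free if $\q$ has the {\sl codim}--$2$ property, and maximal if $\q$ has the {\sl codim}--$3$ property (Theorems~6.2 and 6.4). Again under $(\ast)$, and for coprime $p$ and $l$, it is the image of a universal subalgebra of $\gS(\q[t])$ under the quotient map $\psi_p\colon\gS(\q[t])\to\gS(\mW)$ (Theorems~6.1 and 6.5). Conjecture~4.5 of \cite{Y} predicts the last statement for all $\q$. The universal subalgebras are studied further in \cite{PY25}, but we know of no work that weakens the above hypotheses.

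We strengthen each of these results. Let $\delta$ be the degree of the fundamental semi-invariant of $\q$, see Section~\ref{s-fund}. The {\sl codim}--$2$ property means that $\delta=0$.
\begin{itemize}
\item[$\diamond$] Always $\trdeg\gZ\le\bb(\q,n)-(n-1)\delta$, and equality holds if $\trdeg\gS(\q)^\q=\ind\q$ (Theorem~\ref{t-trdeg}).
\item[$\diamond$] If $\trdeg\gS(\q)^\q=\ind\q$, then $\gZ$ is a polynomial ring {\it if and only if} $(\ast)$ holds (Theorem~\ref{t-free}). The {\sl codim}--$2$ property plays no part.
\item[$\diamond$] For {\it every} algebraic $\q$ and coprime $p,l$, the Hamiltonians in $\gZ$ are integrable in the non-commutative sense of \cite{MF}, with rational integrals (Theorem~\ref{t-int}). This covers the Gaudin models of all quadratic algebraic Lie algebras.
\item[$\diamond$] One inclusion in the conjecture holds for every $\q$. Each part of the conjecture holds {\it if and only if} $\gS(\q[t])^{\q[t^{-1}]}$ is generated by the derivatives of the elements of $\gS(\q)^\q$ (Theorem~\ref{t-conj}). For a suitable three-dimensional $\q$, all parts fail for generic $p$ of each degree $n\ge3$ (Example~\ref{counter}).
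\item[$\diamond$] Under $(\ast)$ and the {\sl codim}--$2$ property, all the algebras $\gZ(p,p+l)$ are maximal {\it if and only if} the Mishchenko--Fomenko subalgebra $\cF_\gamma\subset\gS(\q)$ is maximal for one regular $\gamma$ (Theorem~\ref{t-max}). This is strictly weaker than the {\sl codim}--$3$ property (Example~\ref{ex-max}).
\end{itemize}

The proofs treat a point of $\mW^*$ as a $\q^*$-valued section of a line bundle on a curve of genus zero. For coprime $p$ and $l$, this is the classical language of polynomial Lax matrices \cite{RS,Be}. The use of vector bundles on $\mP^1$ for Poisson pencils goes back to Gelfand and Zakharevich, see \cite{GZ}. Our formula for $\trdeg\gZ$ is the Gaudin counterpart of the formula $\bb(\q)-\delta$ of Joseph and Shafrir \cite{JS} for Mishchenko--Fomenko subalgebras, which refines Bolsinov's criterion \cite{Bo}. The degeneration in Section~\ref{s-max} is of the kind considered for semisimple $\q$ in \cite{CFR}. The jet invariant behind our counterexample was found by Linshaw, Schwarz, and Song \cite{LSS}.

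\section{Preliminaries on invariants}

We use the notation
\[
V=\q^*,\quad m=\ind\q,\quad 2r=\dim\q-m,\quad N=n-1,\quad \beta=\bb(\q,n)-N\delta=nm+N(r-\delta).
\]
By \cite{RT}, see also \cite[Cor.~2.2]{Y}, the index of $\q[t]/(f)$ equals $m\deg f$ for any $f\ne0$.

\subsection{The fundamental semi-invariant}\label{s-fund}
Let $\pi$ be the Poisson tensor of $V$, so that $\pi(\xi)(x,y)=\xi([x,y])$. As a map $\q\to V$, $\pi(\xi)$ has kernel $\q_\xi$ and image $\q{\cdot}\xi$. Write
\[
\Lambda^r\pi=\Delta\cdot R,
\]
where $\Delta\in\mK[V]$ and the coefficients of $R\in\mK[V]\otimes\Lambda^{2r}V$ have no common factor. Then $\Delta$ is a homogeneous semi-invariant, called {\it fundamental} \cite{OV,JS}. We have $\deg\Delta=\delta$ and $\deg R=r-\delta$.

The cone $V^\circ=\{R\ne0\}$ is big, and $V_\reg=V^\circ\cap\{\Delta\ne0\}$. For $\xi\in V^\circ$, the polyvector $R(\xi)$ is decomposable and defines a subspace $T_\xi\subset V$ of dimension $2r$. If $\xi$ is regular, then $T_\xi=\q{\cdot}\xi=\q_\xi^\perp$. By continuity, $\q{\cdot}\xi\subset T_\xi$ on all of $V^\circ$.

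\begin{lm}[cf. \cite{OV,JS}]\label{l-deg}
Let $f_1,\dots,f_m\in\gS(\q)^\q$ be homogeneous and algebraically independent. Then $\sum_i(\deg f_i-1)\ge r-\delta$. Equality holds if and only if $\dd f_1\wedge\ldots\wedge\dd f_m\ne0$ on a big open set, and then the non-vanishing locus is $V^\circ$.
\end{lm}
\begin{proof}
For generic $\xi$, the $\dd_\xi f_i$ form a basis of $\q_\xi$. Identifying $\Lambda^m\q$ with $\Lambda^{2r}V$, we get $\dd f_1\wedge\ldots\wedge\dd f_m=JR$ with $0\ne J\in\mK(V)$. The coefficients of $R$ are coprime, so $J$ is a polynomial. Both conditions in the lemma say that $J$ is constant.
\end{proof}

Thus $(\ast)$ implies that $\Omega=V^\circ$ and $\sum_i d_i=\bb(\q)-\delta$, where $d_i=\deg F_i$.

\subsection{Invariants of jets}\label{s-jets}
For $x\in\q$, write $x_k=xt^k\in\gS(\q[t])$, and put $x_k=0$ if $k<0$. Besides the degree, $\gS(\q[t])$ is graded by the {\it weight}, where $x_k$ has weight $k$. Let $y^{(j)}$ be the derivation $x_k\mapsto[y,x]_{k-j}$. The common kernel of all $y^{(j)}$ with $y\in\q$ and $j\ge0$ is
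\[
\cI=\gS(\q[t])^{\q[t^{-1}]},
\]
denoted by $\gZ(\wq,[0])$ in \cite{Y}. Let $\cI_k\subset\cI$ consist of the elements that involve only the $x_j$ with $j<k$. Reversing the indices identifies $\cI_k$ with the Poisson centre of $\gS(\q[t]/(t^k))$.

Regard $x_k$ as the function $M\mapsto M_k(x)$ of a series $M(v)=\sum M_kv^k\in V[[v]]$. Then $\cI$ consists of the $\q[[v]]$-invariant functions on $V[[v]]$, and $\cI_k$ of those on $V\otimes\mK[v]/(v^k)$. The action of $\q[[v]]$ is normalised by the substitutions
\begin{equation}\label{subst}
M(v)\mapsto g(v)M(\sigma(v)),\qquad g\in\mK[[v]]^\times,\quad \sigma\in v\,\mK[[v]]^\times .
\end{equation}
Hence these preserve $\cI$ and $\cI_k$. In particular, both algebras are bigraded.

Define derivations by $\partial x_k=(k+1)x_{k+1}$ and $Dx_k=x_{k-1}$. They preserve $\cI$, since $[y^{(j)},\partial]=jy^{(j-1)}$ and $[y^{(j)},D]=0$. Also
\begin{equation}\label{weyl}
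[D,\partial]=d\cdot\mathrm{id}\quad\text{on }\gS^d(\q[t]).
\end{equation}
For $F\in\gS^d(\q)$, we have $F(M(v))=\sum_j\partial^jF\,v^j/j!$, and $D$ multiplies this series by $d\cdot v$. Therefore
\[
\cI^\circ:=\mK[\,\partial^jF\mid F\in\gS(\q)^\q,\ j\ge0\,]\subset\cI
\]
is stable under $\partial$ and $D$ as well.

\begin{thm}[{\cite[Thm~2.2]{PY20}}]\label{t-PY}
If $(\ast)$ holds, then $\cI_k=\mK[\partial^jF_i\mid 1\le i\le m,\ 0\le j<k]$.
\end{thm}

In \cite{PY20}, $\q$ is algebraic, but this is not needed. Indeed, the differentials of the $km$ listed elements are independent if $M_0\in\Omega$. Homogeneous polynomials whose differentials are independent on a big open set generate an algebraically closed subalgebra \cite[Thm~1.1]{PPY}, and $\trdeg\cI_k\le\ind\q[t]/(t^k)=km$.

\subsection{Algebraically closed subalgebras}
Let $\Phi=(f_1,\dots,f_s)\colon X\to\mA^s$ be a dominant polynomial map, where $X$ is an affine space. A function $h$ is algebraic over $\mK[\Phi]=\mK[f_1,\dots,f_s]$ if and only if $\dd h\wedge\dd f_1\wedge\ldots\wedge\dd f_s=0$. We also need the following standard fact.

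\begin{lm}\label{l-closed}
The algebra $\mK[\Phi]$ is algebraically closed in $\mK[X]$ if and only if the generic fibres of $\Phi$ are irreducible and $\Phi(X)$ contains a big open set.
\end{lm}
\begin{proof}
Irreducibility of the generic fibres means that $\mK(\Phi)$ is algebraically closed in $\mK(X)$. Suppose that both conditions hold. Then a polynomial algebraic over $\mK[\Phi]$ equals $f(\Phi)/g(\Phi)$ with coprime $f,g$. Here $f$ vanishes on $\Phi(X)\cap\{g=0\}$, which is dense in $\{g=0\}$. So $g$ is constant.

Conversely, let $\mK[\Phi]$ be algebraically closed. A rational function algebraic over $\mK[\Phi]$ becomes integral, and hence polynomial, after multiplication by a nonzero element of $\mK[\Phi]$. Thus it lies in $\mK(\Phi)$. Assume that $\Phi(X)\cap\{g=0\}$ is not dense in $\{g=0\}$ for an irreducible $g$. Then some $f\notin(g)$ vanishes on this intersection. For large $k$, $f(\Phi)^k/g(\Phi)$ is a polynomial outside $\mK[\Phi]$, a contradiction.
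\end{proof}

\section{Quotients of the current algebra and a curve of genus zero}

Rescaling $l$ does not change $\gZ$, so we assume that $l=1$ or $l=t-o$ with $o\in\mK$. In the first case, put $o=\infty$.

\subsection{The Lax function}
Consider the plane curve $C=\{(z,c)\mid p_c(z)=0\}$. Its scheme-theoretic fibre over $c$ is $C_c=\operatorname{Spec}\mK[z]/(p_c)$. For $w=(z,c)\in C$, set
\[
e_w=\frac{p_c(t)}{t-z}=\sum_{k=0}^Nu_k(w)t^k .
\]
Here $u_k$ is the polynomial part of $p_c(z)/z^{k+1}$. To $\xi\in\mW^*$ we attach the function
\[
P=P_\xi\colon C\to V,\qquad P(w)(x)=\xi(xe_w)\quad\text{for }x\in\q .
\]
For $f\in\mK[z]/(p_c)$, let $\res_c(f)$ be the coefficient of $z^{-1}$ in the expansion of $f/p_c$ at infinity.

\begin{lm}\label{l-lax}
For each $c$, the map $\xi\mapsto P_\xi|_{C_c}$ is an isomorphism of the coadjoint module of $\q[t]/(p_c)$ with $V\otimes\mK[C_c]$. More precisely,
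\begin{equation}\label{res}
\xi(xf)=\res_c\bigl(f\cdot P|_{C_c}(x)\bigr)\quad\text{for }x\in\q,\ f\in\mK[t]/(p_c).
\end{equation}
\end{lm}
\begin{proof}
For $0\le j\le N$, we have $z^ju_k/p_c=z^{j-k-1}+O(z^{-2})$. So $\{z^j\}$ and $\{u_k\}$ are dual bases for the pairing $\res_c(fg)$. This gives \eqref{res}, and both bijectivity and equivariance follow.
\end{proof}

Consequently, $\cz_{p_c}$ is the tensor product of the algebras $\cI_k$ attached to the points of $C_c$, where $k$ is the multiplicity of the point. In particular,
\begin{equation}\label{cas}
F(P(w))\in\gZ\quad\text{for all }F\in\gS(\q)^\q\text{ and }w\in C .
\end{equation}

\begin{lm}\label{l-curve}
The curve $C$ is a dense open subset of a curve $\bar C$, which is $\mP^1$ if $p$ and $l$ are coprime, and two copies of $\mP^1$ meeting in one node otherwise. There is a globally generated line bundle $\cL$ of degree $N$ on $\bar C$, trivialised over $C$, such that $\xi\mapsto P_\xi$ identifies $\mW^*$ with $V\otimes H^0(\bar C,\cL)$.
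\end{lm}
\begin{proof}
The $n$ functions $u_k$ are linearly independent. For $k\ge1$, $u_k$ is a polynomial in $z$ of degree $N-k$. Further, $u_0=(p(z)-p(0))/z+l'c$, where $l'\in\{0,1\}$ is the derivative of $l$.

If $p$ and $l$ are coprime, then $C=\{z\mid l(z)\ne0\}$ with $c=-p(z)/l(z)$. All $lu_k$ are polynomials of degree at most $N$. So we can take $\cL=\cO(N)$, and
\begin{equation}\label{smooth}
l(z)P=\xi_0+\xi_1z+\ldots+\xi_Nz^N
\end{equation}
with arbitrary $\xi_j\in V$.

If $p=ls$, then $C$ is the union of the graph $C'=\{c=-s(z)\}$ and the line $C''=\{z=o\}$. Each $u_k$ has degree at most $N-1$ in $z$ on $C'$ and degree at most $1$ in $c$ on $C''$. Such functions on $C$ form a space of dimension $N+2-1=n$. So we can take $\cL$ of bidegree $(N-1,1)$, and
\begin{equation}\label{nodal}
P|_{C'}=\sum_{j=0}^{N-1}\xi_j(z-o)^{N-1-j},\qquad P|_{C''}=\xi_{N-1}+(c+s(o))\,\xi_N
\end{equation}
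with arbitrary $\xi_j\in V$.
\end{proof}

In both cases $H^1(\bar C,\cO)=0$. We identify $\mW^*$ with $V^{n}$ by means of $(\xi_0,\dots,\xi_N)$; the subalgebra $\q\subset\mW$ acts diagonally.

\subsection{Two algebras of polarisations}
For $0\ne F\in\gS^d(\q)$, define $F^{[j]}\in\mK[V^n]$ by
\[
F(\xi_0+\xi_1z+\ldots+\xi_Nz^N)=\sum_{j=0}^{dN}F^{[j]}z^j .
\]
Let $h_\bullet$ be the component of $h\in\mK[V^n]$ of the lowest degree in $\xi_N$. If $j\le d(N-1)$, then $F^{[j]}_\bullet$ is the coefficient of $z^j$ in $F(\xi_0+\ldots+\xi_{N-1}z^{N-1})$. If $j=d(N-1)+k$, then it is the coefficient of $z^k$ in $F(\xi_{N-1}+z\xi_N)$. Letting $F$ run over the homogeneous elements of $\gS(\q)^\q$, set
\[
\cB_N=\mK[F^{[j]}],\qquad\cB'_N=\mK[F^{[j]}_\bullet].
\]

\begin{prop}\label{p-B}
The algebra $\gZ$ contains $\cB_N$ if $p$ and $l$ are coprime, and $\cB'_N$ otherwise. Under $(\ast)$, these inclusions are equalities.
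\end{prop}
\begin{proof}
By \eqref{smooth} and \eqref{nodal}, the $F^{[j]}$, respectively the $F^{[j]}_\bullet$, are the coordinates of the section $F(P)\in H^0(\bar C,\cL^d)$. Evaluations at the points of $C$ span $H^0(\bar C,\cL^d)^*$, so the inclusions follow from \eqref{cas}. Under $(\ast)$, Theorem~\ref{t-PY} shows that $\cz_{p_c}$ is generated by the coordinates of the restrictions $F_i(P)|_{C_c}$. These are linear functions of the sections $F_i(P)$.
\end{proof}

\section{Transcendence degree, freeness, and integrability}

\subsection{The transcendence degree}\label{s-trdeg}
Since $\cL$ is globally generated and $V^\circ$ is a big cone, a generic $P\in\mW^*$ takes values in $V^\circ$ on the whole of $\bar C$. It is also regular at any finite set of points chosen in advance, and $\Delta(P)$ has finitely many zeros. Fix such a $P$.

The spaces $T_{P(w)}$ form a subbundle $\cT\subset V\otimes\cO$ of rank $2r$. Since $R(P)$ is a nowhere vanishing section of $\det\cT\otimes\cL^{r-\delta}$, we have $\deg\cT=-N(r-\delta)$. Let $\cE$ be the image of the morphism of sheaves
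\begin{equation}\label{act}
\q\otimes\cO\to\cT\otimes\cL,\qquad y\mapsto y{\cdot}P .
\end{equation}
It coincides with $\cT\otimes\cL$ away from the zeros of $\Delta(P)$. Set $\Theta_P=H^0(\bar C,\cT\otimes\cL)\subset\mW^*$.

\begin{lm}\label{l-RR}
The subspace $\Theta_P$ has codimension $\beta$. Its annihilator in $\mW$ is $\sum_{w\in U}\q_{P(w)}e_w$ for any dense subset $U\subset C$ on which $P$ is regular.
\end{lm}
\begin{proof}
On a curve, $H^1$ is right exact, so $H^1(\cE)=0$. The sheaf $(\cT\otimes\cL)/\cE$ has finite support, and hence $H^1(\cT\otimes\cL)=0$. By Riemann--Roch, $\dim\Theta_P=2rn-N(r-\delta)=\dim\mW-\beta$. A section of $V\otimes\cL$ lies in $\Theta_P$ if and only if its value at each $w\in U$ lies in $T_{P(w)}=\q_{P(w)}^\perp$. This is the second assertion.
\end{proof}

\begin{thm}\label{t-trdeg}
For any $\q$, $p$, and $l$, we have $\trdeg\gZ(p,p+l)\le\bb(\q,n)-(n-1)\delta$. Equality holds if $\trdeg\gS(\q)^\q=\ind\q$.
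\end{thm}
\begin{proof}
Let $H\in\cz_{p_c}$. A generic $P$ is regular at the points of $C_c$, so \eqref{act} is surjective near $C_c$. The restriction to $C_c$ of any $\dot P\in\Theta_P$ therefore lies in $(\q\otimes\mK[C_c]){\cdot}P|_{C_c}$. By Lemma~\ref{l-lax}, $\dot P$ is tangent to the coadjoint orbit of $\q[t]/(p_c)$, and thus $\dd_PH(\dot P)=0$. Applying this to a transcendence basis of $\gZ$ chosen in $\bigcup_c\cz_{p_c}$, we get $\trdeg\gZ\le\beta$.

Let $f_1,\dots,f_m\in\gS(\q)^\q$ be algebraically independent. Their differentials form a basis of $\q_\xi$ for all $\xi$ in a dense open set $V'\subset V_\reg$. For generic $P$, the set $U=P^{-1}(V')$ is dense in $C$. The differential of $f_i(P(w))$ is $(\dd_{P(w)}f_i)e_w$. By Lemma~\ref{l-RR}, these differentials with $w\in U$ span a space of dimension $\beta$. It remains to use \eqref{cas}.
\end{proof}

In particular, $\gZ$ never attains the bound \eqref{bound} without the {\sl codim}--$2$ property.

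\subsection{Free generators}

\begin{thm}\label{t-free}
Suppose that $\trdeg\gS(\q)^\q=\ind\q$, and fix any $p$ and $l$. Then $\gZ(p,p+l)$ is a polynomial ring if and only if $(\ast)$ holds. In that case, free generators are the $F_i^{[j]}$ if $p$ and $l$ are coprime, and the $(F_i^{[j]})_\bullet$ otherwise, where $1\le i\le m$ and $0\le j\le Nd_i$.
\end{thm}
\begin{proof}
Under $(\ast)$, the listed elements generate $\gZ$ by Proposition~\ref{p-B}. By Lemma~\ref{l-deg}, their number is
\[
\sum_i(Nd_i+1)=nm+N\sum_i(d_i-1)=\beta .
\]
So they are algebraically independent by Theorem~\ref{t-trdeg}.

Conversely, let $\gZ$ be a polynomial ring. Let $\gZ_+\subset\gZ$ and $\mathfrak m\subset\gS(\q)^\q$ be the ideals of elements without constant term. Then $\dim\gZ_+/\gZ_+^2=\trdeg\gZ=\beta$. Choose homogeneous $f_\alpha\in\mathfrak m$ that give a basis of $\mathfrak m/\mathfrak m^2$; they generate $\gS(\q)^\q$. Since $\gZ$ consists of $\q$-invariants, the substitution $\xi_j=s^j\xi$ defines a homomorphism $\gZ\to\gS(\q)^\q[s]$ that takes $\gZ_+$ into $\mathfrak m[s]$. This substitution sends each of $f_\alpha^{[j]}$ and $(f_\alpha^{[j]})_\bullet$ to a positive integer multiple of $s^jf_\alpha$. These images are linearly independent modulo $\mathfrak m^2[s]$. By Proposition~\ref{p-B},
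\[
\sum_\alpha(N\deg f_\alpha+1)\le\dim\gZ_+/\gZ_+^2=\beta .
\]
Some $m$ of the $f_\alpha$ are algebraically independent. By Lemma~\ref{l-deg}, they alone contribute at least $\beta$ to the sum. Hence there are no other $f_\alpha$, and equality holds in that lemma. This is $(\ast)$.
\end{proof}

\begin{ex}\label{ex-osc}
The nilradical of a Borel subalgebra of a simple Lie algebra satisfies $(\ast)$, but outside type $\mathsf C$ it lacks the {\sl codim}--$2$ property \cite[Sect.~3]{PY20}. All its algebras $\gZ$ are nevertheless free.

A quadratic example is the oscillator algebra with basis $h,e,x_1,y_1,\dots,x_k,y_k$ and nonzero brackets $[h,x_i]=x_i$, $[h,y_i]=-y_i$, $[x_i,y_i]=e$. It has index $2$ and satisfies $(\ast)$ with $F_1=e$ and $F_2=he+\sum x_iy_i$. Here $\delta=k-1$, and $\gZ$ is a polynomial ring in $3n-1$ variables.
\end{ex}

\subsection{Integrability of Gaudin models}
In this subsection, $\q=\operatorname{Lie}Q$ for a connected algebraic group $Q$, and $p,l$ are coprime. We use $z$ as a coordinate on $C\subset\mP^1$. Let $\cK\subset\mK(\mW^*)$ be the field generated by the functions $f(P(w))$ with $f\in\mK(V)^Q$ and $w\in C$. Let $\cK'$ be its centraliser in $\mK(\mW^*)$ with respect to $\{\,\,,\,\}_p$.

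\begin{lm}\label{l-flow}
Let $w=(a,c)\in C$ and $f\in\mK(V)^Q$. The derivation $\theta=\{f(P(w)),\,\cdot\,\}_p$ satisfies
\[
\theta(P(z))=g(z){\cdot}P(z)\quad\text{for } z\ne a,\qquad\text{where }\ g(z)=\frac{c\,l(z)}{a-z}\,\dd_{P(w)}f .
\]
\end{lm}
\begin{proof}
Let $\tilde w=(z,\tilde c)\in C$. Modulo $p$, we have $p_c\equiv cl$ and $le_w=l(a)e_w+l'p_c\equiv l(a)e_w+l'cl$, and likewise for $\tilde w$. Hence
\[
e_we_{\tilde w}=\frac{p_{\tilde c}\,e_w-p_c\,e_{\tilde w}}{a-z}\equiv\frac{\tilde c\,l(a)e_w-c\,l(z)e_{\tilde w}}{a-z}.
\]
Put $y=\dd_{P(w)}f$. Then $\theta(P(z)(x))=\xi([ye_w,xe_{\tilde w}]_p)$. Since $y\in\q_{P(w)}$, this equals $-\frac{c\,l(z)}{a-z}P(z)([y,x])$.
\end{proof}

\begin{thm}\label{t-int}
For any algebraic $\q$ and any coprime $p,l$, we have $\cK\subset\cK'$, $\{\gZ,\cK'\}_p=0$, $\trdeg\cK=\beta$, and
\[
\trdeg\cK+\trdeg\cK'=\dim\mW+\ind\q[t]/(p).
\]
\end{thm}
\begin{proof}
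By Rosenlicht's theorem, $\trdeg\mK(V)^Q=m$. The proof of Theorem~\ref{t-trdeg}, with rational $f_i$, shows that $\trdeg\cK=\beta$. It also shows that, at a generic $P$, the differentials of a transcendence basis of $\cK$ span the annihilator of $\Theta_P$. The differential of any element of $\gZ$ lies in this annihilator. So $\gZ$ is algebraic over $\cK$, and $\{\gZ,\cK'\}_p=0$. Each derivation $\theta$ of Lemma~\ref{l-flow} kills every invariant of $P(z)$ for $z\ne a$, and by continuity for $z=a$. Thus $\cK\subset\cK'$.

The generic Poisson form on $\mW$ has a kernel of dimension $nm$. Hence $\trdeg\cK'$ is at most $\dim\mW+nm-\beta=\dim\mW-N(r-\delta)$. We have to find that many independent {\it integrals}, that is, functions killed by all the derivations $\theta$. It is enough to find them in a finite extension of $\mK(\mW^*)$, because the coefficients of the minimal polynomial of an integral are integrals.

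Choose an irreducible variety $X$, \'etale over $\mW^*$, on which the distinct zeros $a_1,\dots,a_s$ of $\Delta(P)$ are regular functions with values in $C$. (If $\delta=0$, then $s=0$.) Besides $\cK$, there are three kinds of integrals on $X$.

(1) The coordinates of the value of the section $P$ at $o\in\mP^1$ are integrals, since $g(o)=0$.

(2) The $a_j$ are integrals. Indeed, if $\chi$ is the weight of $\Delta$, then $\theta(\Delta(P(z)))/\Delta(P(z))=\pm\chi(g(z))$. Since $a_j\ne a$ in $\mK(X)$, this has no pole at $z=a_j$. Hence $\theta(a_j)=0$.

(3) Let $k=2N\delta+1$ and $Q_k=Q(\mK[v]/(v^k))$. Define $\rho_j\colon X\to V\otimes\mK[v]/(v^k)$ by $\rho_j(P)=P(a_j+v)$. By (2) and Lemma~\ref{l-flow}, $\theta(\rho_j)=g(a_j+v){\cdot}\rho_j$ is tangent to the $Q_k$-orbit. Let $Y_j$ be the closure of $Q_k\rho_j(X)$; it is irreducible. By Rosenlicht's theorem \cite[Thm~4.4]{PV} and generic smoothness, some dense $Q_k$-stable open subset of $Y_j$ has a smooth morphism onto an affine variety whose fibres are the orbits. Being dense and stable, this subset meets $\rho_j(X)$. The coordinates on the quotient pull back to integrals on $X$.

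Let $\dot P\in\mW^*$ be a tangent vector at a generic point of $X$ that is annihilated by the differentials of all these integrals. Then $\dot P\in\Theta_P$, and $\dot P(o)=0$ by (1). By (2), $\dd\rho_j(\dot P)=\dot P(a_j+v)$, and this vector is tangent to the orbit by (3). So near $a_j$, $\dot P$ differs from a section of $\cE$ by a section of the subbundle $\cT\otimes\cL$ that vanishes to order at least $k$.

The kernel of \eqref{act} is saturated and generically equal to the subbundle $\cT^\perp$. So it equals $\cT^\perp$, and $\cE\cong\cT^*$ has degree $N(r-\delta)$. It follows that $(\cT\otimes\cL)/\cE$ has length $2rN-2N(r-\delta)=2N\delta<k$. This sheaf is supported at the $a_j$, so $\dot P\in H^0(\cE(-o))$. As $\cE$ is a globally generated bundle on $\mP^1$, the last space has dimension $\deg\cE=N(r-\delta)$. We have found at least $\dim\mW-N(r-\delta)$ independent integrals.
\end{proof}

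The equality in Theorem~\ref{t-int} is the condition of non-commutative integrability \cite{MF}, also known as superintegrability. On a generic coadjoint orbit, of dimension $2nr$, the field $\cK$ provides $N(r-\delta)$ independent commuting Hamiltonians, and $\cK'$ provides $2nr-N(r-\delta)$ independent common integrals.

\begin{cl}\label{c-gaudin}
Let $\q$ be an algebraic Lie algebra with a non-degenerate invariant scalar product and an orthonormal basis $\{x_i\}$. For distinct $z_1,\dots,z_n\in\mK$, the system of Gaudin Hamiltonians
\[
\mathcal H_k=\sum_{j\ne k}\frac{\sum_ix_i^{\langle k\rangle}x_i^{\langle j\rangle}}{z_k-z_j}\in\gS(\q^{\oplus n}),
\]
where $x^{\langle k\rangle}$ is the copy of $x$ in the $k$-th summand, is integrable in the non-commutative sense, with rational integrals.
\end{cl}
\begin{proof}
Take $p=\prod(t-z_k)$ and $l=1$, so that $\q[t]/(p)=\q^{\oplus n}$. By \eqref{res}, $P(z)/p(z)=\sum_k\xi^{\langle k\rangle}/(z-z_k)$, where $\xi^{\langle k\rangle}$ is the restriction of $\xi$ to the $k$-th summand. For $F=\sum x_i^2$, the residue of $F(P(z))/p(z)^2$ at $z_k$ is $2\mathcal H_k$. Hence $\mathcal H_k\in\cB_N\subset\cK$.
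\end{proof}

\section{The images of the universal subalgebras}

We first recall the definitions from \cite[Sect.~4]{Y}. If $\deg l=1$, then $\gZ(\wq,l)\subset\gS(\q[t])$ is the image of $\cI$ under $x_k\mapsto xl^{k+1}$. It does not change when $l$ is rescaled, and $\gZ(\wq,t)=\gS(t\q[t])^{\q[t^{-1}]}$. The algebra $\gzu$ is generated by the components of lowest weight of the elements of $\gZ(\wq,t+1)$. Conjecture~4.5 of \cite{Y} states that
\begin{itemize}
\item[{\sf(i)}] $\psi_p(\gZ(\wq,t))=\gZ(p,p+t)$ whenever $p(0)\ne0$;
\item[{\sf(ii)}] $\psi_p(\gZ(\wq,l))=\gZ(p,p+l)$ whenever $\deg l=1$ and $l\nmid p$;
\item[{\sf(iii)}] $\psi_p(\gzu)=\gZ(p,p+1)$ for all $p$.
\end{itemize}
Let $\mu_l$ be the endomorphism of the algebra $\gS(\q[t])$ given by $xt^k\mapsto xt^kl$.

\begin{lm}\label{l-univ}
For any $\q$, we have $\gZ(\wq,l)=\mu_l(\cI)$ if $\deg l=1$, and $\gzu=\cI=\mu_1(\cI)$.
\end{lm}
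\begin{proof}
The automorphism $x_k\mapsto x(t-o)^k$ corresponds to the substitution $M(v)\mapsto(1+ov)^{-1}M(v/(1+ov))$. By \eqref{subst}, it preserves $\cI$. Composing it with $\mu_l$, we get the first equality. For $H\in\cI$, the elements $\mu_{t+1}(H)$ and $H$ have the same component of lowest weight. Since $\cI$ is graded by the weight, the second equality follows.
\end{proof}

The equality $\gzu=\cI$ was suggested in \cite[Remark~4.3]{Y} and proved there under $(\ast)$. By the lemma, all three parts of the conjecture have the form $\psi_p\mu_l(\cI)=\gZ(p,p+l)$. For the rest of this section, $p$ and $l$ are coprime.

\subsection{Jets of the Lax function}
Given $w\in\mP^1$, choose a local coordinate and a trivialisation of $\cL$ at $w$. Taylor expansion gives a map $\mW^*\to V[[v]]$. Let $\cI(w)$ and $\cI_k(w)$ be the pull-backs of $\cI$ and $\cI_k$ to $\gS(\mW)$. By \eqref{subst}, they do not depend on the choices. The pull-back of $\cI^\circ$ is $\cB_N$ for every $w$.

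For $w=(z,c)\in C$, let $k(w)$ be the multiplicity of $z$ as a root of $p_c$. Then $k(w)-1$ is the multiplicity of $z$ as a root of $p'l-pl'$.

\begin{prop}\label{p-incl}
The algebra $\cA=\cI(w)$ does not depend on $w\in\mP^1$, and
\[
\cB_N\subset\gZ(p,p+l)=\mathsf{alg}\langle\cI_{k(w)}(w)\mid w\in C\rangle\subset\cA=\psi_p\mu_l(\cI).
\]
\end{prop}
\begin{proof}
Choose an affine chart containing two given points $w,\tilde w$, and write $P$ as a polynomial in it. For $H\in\cI$, Taylor's formula gives a finite expansion
\[
H\bigl(P(\tilde w+v)\bigr)=\sum_j\frac{(\tilde w-w)^j}{j!}\,(\partial^jH)\bigl(P(w+v)\bigr).
\]
Since $\partial\cI\subset\cI$, we get $\cI(\tilde w)\subset\cI(w)$, and equality by symmetry. The description of $\gZ$ follows from Lemma~\ref{l-lax}.

The value of $\psi_p\mu_l(H)$ at $\xi$ is $H(M)$, where $M_k=\res_0(z^klP)$ by \eqref{res}. In the notation of \eqref{smooth}, $M_k$ is the coefficient of $z^{-k-1}$ in $(\sum_j\xi_jz^j)/p(z)$. Hence
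\[
M(v)=\frac{\xi_N+\xi_{N-1}v+\ldots+\xi_0v^N}{v^np(1/v)} .
\]
The denominator is a unit of $\mK[[v]]$, so $\psi_p\mu_l(\cI)=\cI(\infty)$.
\end{proof}

\begin{thm}\label{t-conj}
Let $\q$ be arbitrary, and fix $l$. The equality $\psi_p\mu_l(\cI)=\gZ(p,p+l)$ holds for all monic $p$ of degree at least $2$ that are coprime to $l$ if and only if $\cI=\cI^\circ$. Thus each of the statements {\sf(i)}, {\sf(ii)}, {\sf(iii)} is equivalent to $\cI=\cI^\circ$.
\end{thm}
\begin{proof}
If $\cI=\cI^\circ$, then $\cA=\cB_N$, and Proposition~\ref{p-incl} gives the equality.

Conversely, assume the equality. We first show that $\cI$ is generated by $\cI^\circ$ and $\cI_2$. Let $H\in\cI$ have weight $\omega$, and choose $N>2\omega$. If $l=1$, take $p=t^n$. Otherwise take $p=(l-1)^n$, so that $p'l-pl'=(l-1)^{N}(Nl+1)$. In both cases there are two points of $C$ with $k(w_0)=n$ and $k(w_1)\le2$, and $k(w)=1$ at all other points.

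Change the coordinate on $\mP^1$ so that $w_1=0$ and $w_0=\infty$. Expansion at $0$ identifies $\gS(\mW)$ with $\mK[x_j\mid x\in\q,\ j\le N]$. Then $H$ belongs to
\[
\cI(0)=\gZ\subset\mathsf{alg}\langle\cB_N,\ \cI_2,\ \cI_n(\infty)\rangle .
\]
All three algebras on the right are graded by the weight, which is non-negative. So $H$ is a polynomial in their homogeneous elements of weight at most $\omega$. Such elements of $\cB_N$ lie in $\cI^\circ$, because $F^{[j]}=\partial^jF/j!$ for $j\le N$.

Let $G\in\cI_n(\infty)$ have weight at most $\omega$. It involves only the $x_j$ with $j\le\omega$. Let $\dd_jG$ be its $\q$-valued differential with respect to the $j$-th group of variables. Expansion at $\infty$ reverses the indices, so invariance under $y^{(\omega+1)}$ reads
\[
\sum_{j=0}^{\omega}[y,\dd_jG]_{j+\omega+1}=0\quad\text{for all }y\in\q .
\]
The indices $j+\omega+1$ are distinct, do not exceed $N$, and do not occur in $G$. Hence each $\dd_jG$ takes values in the centre of $\q$. Then $G$ is a polynomial in the $x_j$ with central $x$, and so $G\in\cI^\circ$. This proves that $\cI=\mathsf{alg}\langle\cI^\circ,\cI_2\rangle$.

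Suppose that $\cI\ne\cI^\circ$, and let $d\ge1$ be the least degree in which they differ. The degree $d$ part of $\cI/\cI^\circ$ is then spanned by the image of the degree $d$ part of $\cI_2$. It is therefore finite-dimensional and nonzero. Both $\partial$ and $D$ act on it, and taking the trace in \eqref{weyl} gives a contradiction.
\end{proof}

\subsection{A counterexample}
For coprime positive integers $a,b$, let $\q_{a,b}$ have basis $h,x,y$ with
\[
[h,x]=ax,\qquad[h,y]=-by,\qquad[x,y]=0 .
\]
It is algebraic, of index $1$, and has the {\sl codim}--$2$ property. No element $G\in\cI$ involves the variables $h_j$: if $j$ were the largest index of such a variable in $G$, then $x^{(j)}G=-ax_0\,\partial G/\partial h_j\ne0$. Thus $\cI$ is the algebra of jet invariants of a two-dimensional representation of $\mK^\times$. Also $\gS(\q)^\q=\mK[F]$ with $F=x^by^a$.

\begin{ex}\label{counter}
{\it Let $\q=\q_{2,3}$ and $n\ge3$. Suppose that $p$ and $l$ are coprime and that $p'l-pl'$ has only simple roots. Then $\gZ(p,p+l)\ne\psi_p\mu_l(\cI)$.} The assumption holds for $(p,l)=(t^n+1,t)$ and $(t^n+t,1)$, and hence for generic $p$. So all three parts of the conjecture fail.

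To prove this, we use the element
\[
H=(\partial F)^2/F=x_0(3x_1y_0+2x_0y_1)^2\in\cI_2
\]
of \cite[Example~3.10]{LSS}. All degrees in $\cI$ are divisible by $5$. Invariance under $h^{(0)}$ and $h^{(1)}$ shows that an element of $\cI_2$ of degree $5$ and weight $j$ is a multiple of $F\cdot(3x_1/x_0+2y_1/y_0)^j$. This is a polynomial only for $j\le2$. So the degree $5$ part of $\cI_2$ is spanned by $F$, $\partial F$, and $H$. There are at most $n$ points with $k(w)>1$, and $k(w)=2$ at each of them. By Proposition~\ref{p-incl}, the degree $5$ part of $\gZ/\cB_N$ has dimension at most $n$.

On the other hand, $\mathrm{SL}_2$ acts on $V\otimes H^0(\mP^1,\cO(N))$. It preserves $\cB_N$, and it preserves $\cA$ by Proposition~\ref{p-incl}. The element $H\in\cI(0)=\cA$ is not in $\cB_N$. Indeed, the part of $\cB_N$ of degree $5$ and weight $2$ is spanned by $\partial^2F$, which involves $x_2$, as $N\ge2$. Moreover, $H$ is an eigenvector of the standard Cartan element of $\mathfrak{sl}_2$, with eigenvalue $\pm(5N-4)$. Hence the degree $5$ part of $\cA/\cB_N$ has dimension at least $5N-3=5n-8>n$.
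\end{ex}

\begin{ex}
The conjecture also holds for some Lie algebras that violate $(\ast)$. Let $\q=\q_{1,b}$ with $b\ge2$. Then $\dd F$ vanishes on the plane $x=0$. By \cite[Thm~3.15]{LSS}, if the invariants of a representation of a reductive group are generated by one polynomial having an irreducible factor of multiplicity one, then the derivatives of this polynomial generate the jet invariants. This applies to $F=x^by$. Thus $\cI=\cI^\circ$, and Theorem~\ref{t-conj} gives {\sf(i)}--{\sf(iii)}.
\end{ex}

\section{Maximality}\label{s-max}

In this section, $\q$ satisfies $(\ast)$ and has the {\sl codim}--$2$ property. Then $\Omega=V_\reg$ and $\sum d_i=b$, where $b=\bb(\q)$. Let $S_1,\dots,S_b\in\mK[V\times V]$ be the coefficients of the positive powers of $z$ in the polynomials $F_i(\gamma+z\xi)$. For fixed $\gamma$, they define a map $\Phi_\gamma\colon V\to\mA^b$, and $\cF_\gamma=\mK[\Phi_\gamma]$ is the {\it Mishchenko--Fomenko subalgebra}.

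If $\gamma$ is regular, then $\Phi_\gamma$ is dominant. This is Bolsinov's theorem \cite{Bo}, and in our terms the proof is short. For generic $\xi$, the section $P=\gamma+z\xi$ is regular on all of $\mP^1$. The $\dd_PF_i$ define a surjection $V\otimes\cO\to\bigoplus_i\cO(d_i-1)$. Its kernel $\cT$ is a quotient of $\q\otimes\cO(-1)$, so $H^1(\cT)=0$. Hence the map on global sections, which is $\dd_\xi\Phi_\gamma$, is surjective.

An element that is algebraic over a Poisson-commutative subalgebra commutes with it, and an element algebraic over $\gZ$ is $\q$-invariant. Both $\cF_\gamma\subset\gS(\q)$, for regular $\gamma$, and $\gZ\subset\gS(\mW)^\q$ have the largest possible transcendence degree. So each of them is maximal if and only if it is algebraically closed in $\gS(\q)$, respectively in $\gS(\mW)$; cf. \cite[Sect.~2.1]{PY08}.

\begin{thm}\label{t-max}
Suppose that $\q$ satisfies $(\ast)$ and has the {\sl codim}--$2$ property. The following are equivalent:
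\begin{itemize}
\item[{\sf(a)}] $\cF_\gamma$ is a maximal Poisson-commutative subalgebra of $\gS(\q)$ for some $\gamma\in V_\reg$;
\item[{\sf(b)}] $\gZ(p,p+l)$ is a maximal Poisson-commutative subalgebra of $(\gS(\mW),\{\,\,,\,\}_p)^\q$ for all $n\ge2$, $p$, and $l$;
\item[{\sf(c)}] the same holds for the single algebra $\gZ(t^3,t^3+t)$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf(a)}$\Rightarrow${\sf(b)}. By Proposition~\ref{p-B}, we must show that all $\cB_N$ and $\cB'_N$ are algebraically closed. Their free generators are given by Theorem~\ref{t-free}. The algebra $\cB_0=\gS(\q)^\q$ is algebraically closed, being a common kernel of derivations. We argue by induction, passing from $\cB_{N-1}$ to $\cB_N'$ and then to $\cB_N$.

{\it Step 1.} Fix $d$. For regular $\gamma$, consider the linear map $f\mapsto\dd f\wedge\bigwedge_j\dd S_j(\gamma,\cdot)$ on the space $\mK[V]_{\le d}$ of polynomials of degree at most $d$. Its kernel contains $\cF_\gamma\cap\mK[V]_{\le d}$, whose dimension does not depend on $\gamma$. By {\sf(a)}, the two spaces coincide for one $\gamma$. By semicontinuity, they coincide for generic $\gamma$.

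{\it Step 2.} We have $\cB'_N=\cB_{N-1}[S_1,\dots,S_b]$, where $S_j=S_j(\xi_{N-1},\xi_N)$. Let $\eta$ be the wedge product of the differentials of the free generators of $\cB_{N-1}$. Let $h\in\mK[V^n]$ be algebraic over $\cB'_N$ and of degree at most $d$. Then $\dd h$ is a combination of the differentials of the generators. Restricting to the $\xi_N$-directions and using Step~1, we see that
\[
h(\xi_0,\dots,\xi_{N-1},\,\cdot\,)\in\cF_{\xi_{N-1}}\quad\text{for generic }(\xi_0,\dots,\xi_{N-1}).
\]
The monomials $S^\alpha$ of degree at most $d$ in $\xi_N$ are linearly independent in $\mK[V]_{\le d}$ whenever $\xi_{N-1}$ is regular. So they form a frame of a subbundle of the trivial bundle with fibre $\mK[V]_{\le d}$ over $V^{N-1}\times V_\reg$. The section $h$ lies in this subbundle generically, hence everywhere. Thus $h=\sum h_\alpha S^\alpha$, where the $h_\alpha$ are regular on a big open subset of $V^N$. They are therefore polynomials.

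In the identity $\dd h\wedge\eta\wedge\dd S_1\wedge\ldots\wedge\dd S_b=0$, take the component with $b$ differentials in the $\xi_N$-directions. This gives $\sum_\alpha S^\alpha\,\dd h_\alpha\wedge\eta=0$. Hence $\dd h_\alpha\wedge\eta=0$ for each $\alpha$. By the inductive hypothesis, $h_\alpha\in\cB_{N-1}$, and so $h\in\cB'_N$.

{\it Step 3.} Let $\bar\cB$ be the algebraic closure of $\cB_N$ in $\mK[V^n]$; it is graded by the degree. If $h\in\bar\cB$ is homogeneous, then $\dd h\wedge\bigwedge_{i,j}\dd F_i^{[j]}=0$. Taking the components of lowest degree in $\xi_N$, we get $\dd h_\bullet\wedge\bigwedge_{i,j}\dd(F_i^{[j]})_\bullet=0$. By Step~2, $h_\bullet\in\cB'_N$. The lowest components of the elements of a finite-dimensional space span a space of the same dimension. So, in each degree, the dimension of $\bar\cB$ is at most that of $\cB'_N$. The algebras $\cB'_N$ and $\cB_N$ have the same Poincar\'e series. Therefore $\bar\cB=\cB_N$.

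The implication {\sf(b)}$\Rightarrow${\sf(c)} is trivial.

{\sf(c)}$\Rightarrow${\sf(a)}. Let $\boldsymbol F=(F_1,\dots,F_m)\colon V\to\mA^m$. We have $\gZ(t^3,t^3+t)=\cB'_2=\mK[\Psi]$, where
\[
\Psi\colon V^3\to\mA^m\times\mA^b\times\mA^b,\qquad\Psi(\xi_0,\xi_1,\xi_2)=\bigl(\boldsymbol F(\xi_1),\Phi_{\xi_1}(\xi_0),\Phi_{\xi_1}(\xi_2)\bigr).
\]
Apply Lemma~\ref{l-closed} to $\boldsymbol F$ and $\Psi$, and generic smoothness to $\boldsymbol F$. For generic $y\in\mA^m$, we obtain the following:
\begin{itemize}
\item $\boldsymbol F^{-1}(y)$ is irreducible and contained in $\Omega=V_\reg$;
\item the image of $\Psi$ contains a big open subset of $\{y\}\times\mA^{2b}$;
\item $\Psi^{-1}(y,u,u')$ is irreducible for generic $(u,u')$.
\end{itemize}
Fix such a $y$ and a point $\gamma\in\boldsymbol F^{-1}(y)$. Let $\Gamma$ be the identity component of the subgroup of $\mathrm{GL}(V)$ fixing all $F_i$. Its Lie algebra contains the image of $\q$. So every $\Gamma$-orbit in $\boldsymbol F^{-1}(y)$ is open, and $\boldsymbol F^{-1}(y)=\Gamma\gamma$. Also $\Phi_{g\gamma}(g\xi)=\Phi_\gamma(\xi)$ for $g\in\Gamma$. Hence the image of $\Psi$ meets $\{y\}\times\mA^{2b}$ in $\Phi_\gamma(V)\times\Phi_\gamma(V)$. It follows that $\Phi_\gamma(V)$ contains a big open set. Moreover,
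\begin{equation}\label{fibre}
\Psi^{-1}(y,u,u')\cong\Gamma\times^{\Gamma_\gamma}\bigl(\Phi_\gamma^{-1}(u)\times\Phi_\gamma^{-1}(u')\bigr).
\end{equation}

Let $L$ be the algebraic closure of $\mK(\Phi_\gamma)$ in $\mK(V)$, and put $e=[L:\mK(\Phi_\gamma)]$. Let $Y$ be the normalisation of $\mA^b$ in $L$. The stabiliser $\Gamma_\gamma$ acts on $Y$ through $\operatorname{Aut}(L/\mK(\Phi_\gamma))$, a group of order at most $e$. The map $\Phi_\gamma$ factors through a dominant equivariant morphism $V\to Y$. For generic $(u,u')$, the variety $\Phi_\gamma^{-1}(u)\times\Phi_\gamma^{-1}(u')$ maps onto the product of fibres $Y_u\times Y_{u'}$, which has $e^2$ points. Since \eqref{fibre} is irreducible, $\Gamma_\gamma$ permutes these points transitively. Thus $e^2\le e$, that is, $e=1$. By Lemma~\ref{l-closed}, $\cF_\gamma$ is algebraically closed.
\end{proof}

The {\sl codim}--$3$ property implies {\sf(a)} by \cite[Thm~3.2]{PY08}. So Theorem~\ref{t-max} contains \cite[Thm~6.4]{Y}. It also applies in cases where that theorem does not.

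\begin{ex}\label{ex-max}
Let $\q=\mathfrak{sl}_2\ltimes\mK^2$. A point of $V$ is a pair $(A,u)$, where $A$ is a symmetric bilinear form on $\mK^2$ and $u\in\mK^2$. Here $\ind\q=1$ and $\gS(\q)^\q=\mK[F]$ with $F=A(u,u)$. We have $\Omega=\{u\ne0\}$ and $\deg F=3=\bb(\q)$. Thus $(\ast)$ holds, $\delta=0$, and the singular set has codimension exactly $2$. For $\gamma=(0,u_0)$ with $u_0\ne0$,
\[
\Phi_\gamma(A,u)=\bigl(A(u_0,u_0),\ 2A(u_0,u),\ A(u,u)\bigr).
\]
If $u\notin\mK u_0$, then these three functions are linear coordinates on the space of forms $A$. So $\Phi_\gamma$ is surjective and $\mK(V)$ is purely transcendental over $\mK(\Phi_\gamma)$. By Lemma~\ref{l-closed}, {\sf(a)} holds. Hence every $\gZ(p,p+l)$ is maximal, although $\q$ lacks the {\sl codim}--$3$ property.

Condition {\sf(a)} is not automatic. For $\q_{1,1}$, where $F=xy$, each $\cF_\gamma$ is a proper subalgebra of the Poisson-commutative algebra $\mK[x,y]$; cf. \cite[Example~4.1]{PY08}.
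\end{ex}

\subsection{Concluding remarks}
Some questions are not answered here. If $\trdeg\gS(\q)^\q<\ind\q$, then Theorem~\ref{t-trdeg} gives only an upper bound. If $\delta>0$, we do not know whether $\gZ$ always lies in a Poisson-commutative algebra of polynomials of transcendence degree $n\bb(\q)$; the integrals of Theorem~\ref{t-int} are rational and need not commute with each other. We also do not know whether maximality for one coprime pair $(p,l)$ implies {\sf(a)}. The quantisation problem raised at the end of \cite{Y} is not addressed.

\end{document}
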